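\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Heis}{\mathbf{H}^{n}}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bJ}{\mathbf J}
\newcommand{\ce}{\mathcal E}
\newcommand{\cv}{\mathcal V}
\newcommand{\sS}{\mathsf S}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Av}{Av}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Polymer exponents on Heisenberg groups]{Parabolic Anderson model on
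Heisenberg groups:\\ non-Euclidean polymer exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the directed polymer attached to the parabolic Anderson model on the
Heisenberg group $\Heis$, in the Gaussian environments $W_\alpha$ of Baudoin,
Ouyang, Tindel and Wang. Its large time behavior turns out not to be the
Euclidean one. (i) If $W_\alpha$ has spatial Hurst index $H<\frac12$, then for
almost every sufficiently strong horizontal drift the wandering and fluctuation
exponents are exactly $\frac{3+H}{4-H}$ and $\frac{2+3H}{4-H}$. (ii) Without
drift and for $H=\frac12$, the free energy is of order $t(\log t)^{7/6}$.
(iii) In the It\^o regime $\frac n2<\alpha<\frac{n+1}2$, a constant drift can
produce weak disorder if and only if $\alpha<\frac n2+\frac16$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A directed polymer is a Brownian path reweighted by the energy it collects in a
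random medium. Its partition function solves the parabolic Anderson model (PAM).
At time $t$ the path is expected to wander a distance $t^\zeta$, and the free
energy to fluctuate by $t^\chi$. On $\R^d$, for a medium which is white in time
and fractional Brownian with Hurst index $H$ in space, the values predicted in the
physics literature (see e.g.\ \cite{MHKZ}) are
\begin{equation}\label{eq:flory}
\zeta_{\R^d}=\frac{3}{4-2H},\qquad \chi_{\R^d}=\frac{1+H}{2-H}.
\end{equation}
Dembin, Elboim and Peled \cite{DEP} proved them for a semi-discrete model at zero
temperature. They depend neither on $d$ nor on a drift, which a Galilean change of
variables removes.

Baudoin, Ouyang, Tindel and Wang \cite{BOTW} constructed the PAM on the Heisenberg
group $\Heis$ in order to learn whether geometry can change such behavior. They
asked in particular for the exponents and disorder regimes of the polymer. The
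subsequent theory, surveyed in \cite{Ti}, deals with well-posedness and moments.
It includes sharp orders for the moment Lyapunov exponents on general metric
measure spaces \cite{BCCK}. On $\Heis$ those results take the Euclidean form once
$d$ is replaced by the Hausdorff dimension $2n+2$. Related discrete models are
studied in \cite{BT,CSZ}, but to our knowledge no polymer exponent has been
determined on $\Heis$. Since \eqref{eq:flory} does not involve the dimension, one
might expect it to remain valid there. We show that it does not.

More precisely, we consider the equation
\begin{equation}\label{eq:pam}
\partial_tu=\tfrac12\Delta u+X_pu+\beta\,u\,\dot W_\alpha,\qquad u(0,\cdot)=1 .
\end{equation}
Here $\Delta$ is the sub-Laplacian, $X_p$ is the left invariant horizontal vector
field with coordinates $p\in\R^{2n}$, and $W_\alpha$ is the noise of \cite{BOTW},
obtained by applying $(-\Delta)^{-\alpha}$ to a white noise. For
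$\frac{n+1}2<\alpha<\frac n2+1$ it is a function of the space variable, with Hurst
index $H=2\alpha-n-1$. We prove three results.

\begin{enumerate}[wide,labelindent=0pt,label=\textbf{(\roman*)},itemsep=.05in]
\item \emph{Exact exponents} (Theorem \ref{thm:main}). Let $0<H<\frac12$. For
almost every $p$ outside a bounded set, the exponents of the polymer are
\begin{equation}\label{eq:exponents}
\zeta=\frac{3+H}{4-H},\qquad \chi=\frac{2+3H}{4-H}.
\end{equation}
Our upper and lower bounds hold for all large $t$ and match up to logarithms. The
exponent $\chi$ governs both the variance of the free energy and the correction to
its linear growth. Both exponents are strictly larger than those in
\eqref{eq:flory}, for every $n$ and every $H\in(0,\frac12)$.

\item \emph{An anomaly without drift} (Theorem \ref{thm:nodrift}). Let $p=0$. For
$H=\frac12$ the free energy is of order $t(\log t)^{7/6}$. As $H\uparrow\frac12$,
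the quenched Lyapunov exponent diverges like $(\frac12-H)^{-7/6}$. In the flat
zero temperature model with $H=\frac12$ the order is $t\log t$, by work of Otto,
Palmieri and Wagner \cite{OPW,OP}.

\item \emph{A new disorder threshold} (Theorem \ref{thm:ito}). Let
$\frac n2<\alpha<\frac{n+1}2$, and read \eqref{eq:pam} in the It\^o sense. Without
drift the solution is intermittent for all $\beta>0$ \cite{BCCK}. We show that a
strong drift makes it bounded in $L^2$ if $\alpha<\frac n2+\frac16$. If
$\alpha\ge\frac n2+\frac16$, it tends to $0$ in probability whatever the drift.
\end{enumerate}

One heuristic accounts for all three. Two paths which travel side by side for a
time $t$, at unit speed and at horizontal distance $r$, enclose an area $rt$. Their
Carnot--Carath\'eodory distance is thus $\sqrt{rt}$, which is much larger than $r$.
A detour of width $r$ costs $r^2/t$ and gains $t^{1/2}(rt)^{H/2}$, and balancing the
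two gives \eqref{eq:exponents}. A fast path therefore finds more energy than a slow
one. Near $H=\frac12$ it pays to move fast even when $p=0$, and this produces the
power $\frac76$.

The proofs in \cite{DEP,OPW} use the Galilean invariance of $\R^d$, which has no
counterpart on $\Heis$. We work instead with couplings of the path and the noise,
and with the Gibbs variational principle. Both lower bounds in (i) and (ii) come
from a construction which rotates a coupling to the left or to the right according
to the sign of one Gaussian variable. Several ideas are borrowed. Rotations and
curvature were used to bound wandering exponents in \cite{LNP,NP,Wu}. The doubling
argument for the mean is in the spirit of Alexander \cite{Al}. Gaining energy scale
by scale goes back at least to \cite{LS}, and chaining with entropy appears in
\cite{AAV}. The change of measure in (iii) is adapted from Lacoin \cite{La}.
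Finally, the order $t^{3/2}$ of the vertical fluctuations of a non-centered walk is
classical \cite{CR}.

The following questions are not settled here.
\begin{enumerate}[wide,labelindent=0pt,label=\textbf{(\alph*)}]
\item The exponents for $H<\frac12$ when the drift is small, in particular when
$p=0$.
\item The removal of the exceptional null set of drifts in (i).
\item The exponents for distribution-valued noises.
\end{enumerate}

Section \ref{sec:prelim} collects geometric and Gaussian tools. Section
\ref{sec:polymer} describes the polymer and proves the two basic energy estimates.
Results (i) and (ii) are established in Section \ref{sec:exponents}, and (iii) in
Section \ref{sec:ito}.

\begin{notation}
The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means
$a\lesssim b\lesssim a$. Unless stated otherwise, constants depend only on $n$ and
$\alpha$. Relative entropy is denoted by $\Ent(\cdot\,|\,\cdot)$, and the Shannon
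entropy of a discrete variable $U$ by $\sS(U)$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Heisenberg group}
For $x=(a,b)\in\R^n\times\R^n$ put $\bJ x=(b,-a)$ and $\omega(x,x')=\bJ x\cdot x'$.
The group $\Heis$ is $\R^{2n}\times\R$ with the law
\[
(x,z)(x',z')=\bigl(x+x',\,z+z'+2\omega(x,x')\bigr)
\]
and identity $e$. We call $x$ the horizontal and $z$ the vertical coordinate. We set
$X_p=p\cdot\nabla_x+2\omega(x,p)\partial_z$ and $\Delta=\sum_iX_{e_i}^2$, where
$(e_i)$ is the canonical basis of $\R^{2n}$. The Carnot--Carath\'eodory distance $d$
is left invariant, and
\[
|x|\le d\bigl(e,(x,z)\bigr)\asymp|x|+|z|^{1/2}.
\]
A ball of radius $r$ has Haar measure $cr^{2n+2}$.

The rotations $R_\vt=\cos\vt\,\mathrm{Id}+\sin\vt\,\bJ$, acting on $x$, are
automorphisms which preserve $d$, $\Delta$ and the Haar measure. For $v\in\R^{2n}$
let $\ell_v(s)=(sv,0)$. Since $\omega(R_{-\vt}v,R_\vt v)=|v|^2\sin2\vt$, we have
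\begin{equation}\label{eq:lines}
d\bigl(R_{-\vt}\ell_v(s),R_\vt\ell_v(s)\bigr)^2\gtrsim\vt\,|v|^2s^2,
\qquad 0<\vt\le\pi/4 .
\end{equation}
It matters that $\vt$, and not $\vt^2$, appears here.

\subsection{Brownian motion on $\Heis$}
Let $\mathbb P$ be the law, and $\mathbb E$ the expectation, of
$B_s=(x_s,2\int_0^s\omega(x_u,dx_u))$, where $x$ is a standard Brownian motion in
$\R^{2n}$. We use F\"ollmer's theorem \cite{Fo}. If a law $\nu$ on paths over
$[0,t]$ has finite relative entropy, then under $\nu$
\begin{equation}\label{eq:follmer}
dx_s=dw_s+b_s\,ds,\qquad E_\nu\int_0^t|b_s|^2ds=2\Ent(\nu\,|\,\mathbb P),
\end{equation}
where $w$ is a Brownian motion and $b$ is adapted.

\begin{lemma}\label{lem:area}
Let $t\ge1$ and $V\ge1$, and assume $\Ent(\nu\,|\,\mathbb P)\le V^2t$. For
$v\in\R^{2n}$ set
\[
r^2=E_\nu\sup_{s\le t}|x_s-sv|^2,\qquad
\rho_{t,v}=\sup_{s\le t}d\bigl(\ell_v(s),B_s\bigr).
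\]
Then $r\lesssim(V+|v|)\,t$ and $E_\nu\rho_{t,v}^2\lesssim(V+|v|)\,t\,r$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:follmer}. With $y_s=x_s-sv$, an integration
by parts gives
\[
\ell_v(s)^{-1}B_s=\Bigl(y_s,\;2\int_0^s\omega\bigl(y_u,\,(v+b_u)\,du+dw_u\bigr)\Bigr).
\]
By the Cauchy--Schwarz and Doob inequalities, the supremum of the absolute value of
the vertical coordinate has mean $\lesssim r(|v|t+Vt+\sqrt t)$. The horizontal
coordinate contributes $r^2\lesssim(V+|v|)tr$.
\end{proof}

\subsection{Gaussian inequalities}
Let $W$ be a white noise on $\R_+\times\Heis$, with law $\bP$ and expectation $\bE$.
The $L^2$ norm and inner product on $\R_+\times\Heis$ are written $\|\cdot\|$ and
$(\cdot,\cdot)$. We call $Y$ \emph{$\sigma$-sub-Gaussian} if
$\bE e^{\lambda Y}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\R$.

\begin{lemma}\label{lem:gauss}
Let $\nu$ be a finite nonzero measure and $F=\log\int e^{W(h_u)}\nu(du)$, where
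$\int e^{2\|h_u\|^2}\nu(du)<\infty$. Let $\langle\cdot\rangle$ be the corresponding
Gibbs average.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item We have $\Var F\le\bE\langle\|h_u\|^2\rangle$.
\item If $\sup_u\|h_u\|\le\sigma$, then $F-\bE F$ is $\sigma$-sub-Gaussian.
\item If moreover $F'$ is built from $h'$ with $\sup_u\|h'_u\|\le\sigma$, then
$|\bE F-\bE F'|\le2\sigma\sup_u\|h_u-h_u'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gradient of $F$ is $\langle h_u\rangle$. Hence (i) and (ii) are the Gaussian
Poincar\'e and concentration inequalities. For (iii), let
$h^\lambda=h+\lambda(h'-h)$. By Gaussian integration by parts, the derivative in
$\lambda$ of the mean free energy is
$\bE\langle(h'_u-h_u,h^\lambda_u-h^\lambda_{u'})\rangle$, where $u,u'$ are two
replicas.
\end{proof}

The next lemma bounds the gain obtained by choosing an index after looking at the
noise.

\begin{lemma}\label{lem:info}
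Let $Y_u$ be a measurable family of functions of $W$, with $Y_u$
$\sigma_u$-sub-Gaussian. Let $U$ be a random index. Assume that the law of $(W,U)$
has relative entropy at most $I$ with respect to $\bP\otimes\nu$, for some
probability $\nu$. Then
\[
E|Y_U|\le2\,(E\sigma_U^2)^{1/2}(1+I)^{1/2}.
\]
If $U$ is discrete, one may take $I=\sS(U)$.
\end{lemma}

\begin{proof}
Under $\bP\otimes\nu$ the mean of $\exp(Y_U^2/4\sigma_U^2)$ is at most $\sqrt2$. The
entropy inequality gives $E[Y_U^2/\sigma_U^2]\le4(I+1)$, and we conclude by
Cauchy--Schwarz. For discrete $U$ take $\nu$ to be the law of $U$. The density of
the joint law is then at most $1/\nu(\{U\})$.
\end{proof}

We shall also use that a $\mathbb Z^k$-valued variable satisfies
$\sS(U)\le C_k(1+E|U|)$. This is seen by comparison with a geometric law.

\section{Description of the polymer measure}\label{sec:polymer}

In Sections \ref{sec:polymer} and \ref{sec:exponents} we assume
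$H=2\alpha-n-1\in(0,1)$. We take $\beta=1$, as we may after a dilation. In the
present section all constants are uniform for $H$ in compact subsets of $(0,1)$,
except in Corollary \ref{cor:lyap}.

\subsection{The noise and the free energy}
Let $k_s$ be the heat kernel of $\Heis$, and let
$G_\alpha(q,q')=\Gamma(\alpha)^{-1}\int_0^\infty s^{\alpha-1}k_s(q^{-1}q')\,ds$. The
field $W_\alpha(t,q)$ of \cite[Section 3.2]{BOTW} is the integral of
$G_\alpha(q,\cdot)-G_\alpha(e,\cdot)$ against $W$ over $[0,t]\times\Heis$. The energy
of a piecewise continuous path $\gamma$ is thus
\[
\ce_t(\gamma)=\int_0^tW_\alpha(ds,\gamma_s)=W(h_\gamma),\qquad
h_\gamma(s,\cdot)=\mathbf 1_{[0,t]}(s)\bigl(G_\alpha(\gamma_s,\cdot)-G_\alpha(e,\cdot)\bigr).
\]
By the semigroup property,
\[
D(q):=\|G_\alpha(q,\cdot)-G_\alpha(e,\cdot)\|^2_{L^2(\Heis)}
=\frac2{\Gamma(2\alpha)}\int_0^\infty s^{2\alpha-1}\bigl(k_s(e)-k_s(q)\bigr)ds .
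\]
Since $k_1$ is smooth and maximal at $e$, scaling gives
$0\le k_s(e)-k_s(q)\lesssim s^{-n-1}\min\{1,d(e,q)^2/s\}$. So $D$ is jointly
continuous in $(\alpha,q)$. It is also positive for $q\ne e$, and homogeneous of
degree $2H$ under dilations. Consequently
\begin{equation}\label{eq:metric}
\|h_\gamma-h_{\gamma'}\|^2\asymp\int_0^td(\gamma_s,\gamma'_s)^{2H}ds .
\end{equation}

For $p\in\R^{2n}$ we define
\[
Z_t(p)=\mathbb E\,e^{\ce_t(B)+p\cdot x_t},\qquad F_t(p)=\log Z_t(p),\qquad
f_t(p)=\bE F_t(p).
\]
The \emph{polymer measure} $\langle\cdot\rangle_{t,p}$ has density
$e^{\ce_t(B)+p\cdot x_t}/Z_t(p)$ with respect to $\mathbb P$. As $2H<2$ and
$\sup_{s\le t}d(e,B_s)$ has Gaussian tails, the weight $e^{\ce_t(B)+p\cdot x_t}$ has
moments of all orders. Also $F_t(p)\ge\mathbb E\,\ce_t(B)$, which is Gaussian. Hence
$F_t(p)\in L^2$, and the relative entropy of the polymer measure is integrable.

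\begin{remark}
By Girsanov's theorem and time reversal, $e^{-|p|^2t/2}Z_t(p)$ has the law of the
Feynman--Kac (Stratonovich) solution $u(t,e)$ of \eqref{eq:pam}. The polymer measure
does not depend on the point at which $W_\alpha$ is pinned to zero. The It\^o
product would add the potential $-D/2$, which does depend on that point.
\end{remark}

\subsection{Strategies}
Our estimates compare the polymer with other ways of choosing a path given the
noise.

\begin{definition}
A \emph{strategy} on $[0,t]$ is a joint law $\Pi$ of $(W,B)$, both restricted to
$[0,t]$, such that $W$ has law $\bP$ and
$I(\Pi):=\Ent(\Pi\,|\,\bP\otimes\mathbb P)<\infty$. Its value, mean velocity and
width are
\[
\cv(\Pi)=E_\Pi\ce_t(B)-I(\Pi),\qquad v(\Pi)=\frac{E_\Pi x_t}t,\qquad
r(\Pi)=\Bigl(E_\Pi\sup_{s\le t}|x_s-sv(\Pi)|^2\Bigr)^{1/2}.
\]
We also set $V(\Pi)=(1+I(\Pi)/t)^{1/2}$.
\end{definition}

The law of $B$ under $\Pi$ has relative entropy at most $I(\Pi)$. Thus Lemma
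\ref{lem:area} applies with $V=V(\Pi)$, and $\ce_t(B)$ is integrable by Lemma
\ref{lem:info}. The Gibbs variational principle, applied for fixed $W$, gives
\begin{equation}\label{eq:gibbs}
f_t(p)=\max_\Pi\bigl\{\cv(\Pi)+t\,p\cdot v(\Pi)\bigr\}.
\end{equation}
The maximum is attained by the \emph{polymer strategy}
$\bP(dW)\langle dB\rangle_{t,p}$. A Brownian motion with drift $v$, independent of
$W$, is a strategy with $\cv=-I=-|v|^2t/2$. Hence $f_t(p)\ge|p|^2t/2$.

Strategies on $[0,s]$ and $[0,t]$ can be \emph{concatenated}. Run the first one. The
noise after time $s$, seen from $B_s$ by left translation, is a white noise
independent of the past, and we use it to run the second one from $B_s$. Entropies
add by the chain rule. Mean energies add too, because the remaining term
$W_\alpha(s+t,B_s)-W_\alpha(s,B_s)$ is centered. In particular $t\mapsto f_t(p)$ is
superadditive. The concatenation $\Pi^k$ of $k$ copies of $\Pi$ satisfies
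\begin{equation}\label{eq:concat}
\cv(\Pi^k)=k\cv(\Pi),\quad V(\Pi^k)=V(\Pi),\quad v(\Pi^k)=v(\Pi),\quad
r(\Pi^k)\le3\sqrt k\,r(\Pi).
\end{equation}
For the last bound, note that the $k$ pieces are i.i.d. Doob's inequality controls
the deviation at the junctions by $2\sqrt k\,r(\Pi)$ in $L^2$. The largest deviation
within a piece is at most $\sqrt k\,r(\Pi)$ in $L^2$.

\subsection{Gaining energy by a rotation}
A strategy which stays close to a line can be improved, at no cost in entropy.

\begin{proposition}\label{prop:rot}
There is $c_0>0$ with the following property. Let $\Pi$ be a strategy on $[0,t]$,
let $v\neq0$ and $0<\vt\le\pi/4$, and assume
\begin{equation}\label{eq:narrow}
E_\Pi\rho_{t,v}^2\le c_0\,\vt|v|^2t^2 .
\end{equation}
Then there is a strategy $\Pi'$ with $I(\Pi')\le I(\Pi)$ and
\[
\cv(\Pi')\ge\cv(\Pi)+c_0\,t^{1/2+H}(\vt|v|^2)^{H/2}.
\]
The law of $B$ under $\Pi'$ is the law of $R_{\pm\vt}B$ under $\Pi$, with an
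independent fair sign. In particular $v(\Pi')=\cos\vt\;v(\Pi)$.
\end{proposition}

\begin{proof}
Let $\Pi_\pm$ be the image of $\Pi$ when path and noise are both rotated by
$\pm\vt$. These strategies have the same entropy and mean energy as $\Pi$. Let
$Q_\pm(W)$ be their conditional path laws. Put $h_\pm=h_{R_{\pm\vt}\ell_v}$,
$\sigma=\|h_+-h_-\|$ and $g=(h_+-h_-)/\sigma$. By \eqref{eq:lines} and
\eqref{eq:metric},
\begin{equation}\label{eq:sigma}
\sigma\gtrsim t^{1/2+H}(\vt|v|^2)^{H/2}.
\end{equation}

Let $\xi=W(g)$, and let $\xi^\circ$ be an independent standard Gaussian variable.
Then
\[
W^\circ(h)=W(h)+(\xi^\circ-\xi)(h,g)
\]
is a white noise independent of $\xi$. Let $\varepsilon$ be the sign of $\xi$. Given
$(W,\xi^\circ)$, sample $B$ from $Q_\varepsilon(W^\circ)$, and call $\Pi'$ the law of
$(W,B)$. Given $\varepsilon$, the pair $(W^\circ,B)$ has law $\Pi_\varepsilon$. This
identifies the law of $B$. By convexity it also gives
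$I(\Pi')\le E\Ent(Q_\varepsilon(W^\circ)\,|\,\mathbb P)=I(\Pi)$. Now write
\[
W(h_B)=W^\circ(h_B)+(\xi-\xi^\circ)(h_\varepsilon,g)
+(\xi-\xi^\circ)(h_B-h_\varepsilon,g).
\]
The first term has mean $E_\Pi\ce_t(B)$. Since $(h_+,g)-(h_-,g)=\sigma$, the second
has mean $\sigma E|\xi|/2$. By Cauchy--Schwarz, \eqref{eq:metric} and Jensen's
inequality, the third has mean at most $Ct^{1/2}(E_\Pi\rho_{t,v}^2)^{H/2}$ in
absolute value. For $c_0$ small, \eqref{eq:narrow} and \eqref{eq:sigma} show that
this is at most $\sigma E|\xi|/4$, and the claim follows.
\end{proof}

\subsection{An upper bound on the energy}
We now bound the energy of an arbitrary strategy in terms of its entropy. The free
parameter $N$ will count the relevant scales.

\begin{proposition}\label{prop:chain}
Let $m\ge0$ be an integer, $2^m\le t<2^{m+1}$ and $N\ge1$. Set
$\kappa_j=2^{(H-1/2)j}$. Every strategy $\Pi$ on $[0,t]$ satisfies, with $V=V(\Pi)$,
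\[
\frac1tE_\Pi\ce_t(B)\lesssim V^{1+H}
+V^HN^{-H/4}\Bigl(\sum_{j=0}^m\kappa_j+N\max_{0\le j\le m}\kappa_j\Bigr).
\]
\end{proposition}

\begin{proof}
For $0\le j\le m$ let $\tau_j=2^{j-m}t$. Cut $[0,t]$ into intervals of length
$\tau_j$, said to be of level $j$. For such an interval $K=[s,s']$ write
$B_s^{-1}B_{s'}=(y_K,z_K)$. If $j\ge1$, call $K',K''$ its two halves and put
$\delta_K=y_{K'}-y_{K''}$. Let $\Av_j$ denote $E_\Pi$ combined with the average over
the intervals of level $j$.

\smallskip\noindent\textit{Step 1: Increments and areas.}
By \eqref{eq:follmer} we have $\Av_j|y_K|^2\lesssim V^2\tau_j^2$. Define
\[
a_j=\tau_j^{-1}(\Av_j|\delta_K|^2)^{1/2}\quad(1\le j\le m),\qquad a_0=a_{m+1}=V,
\qquad\bar a_j=\sum_{i=0}^{m+1}2^{-|i-j|}a_i .
\]
By Bessel's inequality in the Haar basis, the drift $b$ contributes $\lesssim V^2$
to $\sum_ja_j^2$. The Brownian motion $w$ contributes
$\lesssim\sum_j\tau_j^{-1}\lesssim1$. Therefore
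\begin{equation}\label{eq:bessel}
\sum_{j=0}^m\bar a_j^2\lesssim V^2 .
\end{equation}
Applying \eqref{eq:follmer} on each interval of level $0$, as in Lemma
\ref{lem:area}, we get
\begin{equation}\label{eq:level0}
\Av_0\sup_{u\in K}d(B_s,B_u)^2\lesssim V^2 .
\end{equation}
The group law gives $z_K=z_{K'}+z_{K''}+\omega(\delta_K,y_K)$. Hence
$\Av_j|z_K|\le2\Av_{j-1}|z_K|+CVa_j\tau_j^2$, and by induction
\begin{equation}\label{eq:areas}
\Av_j|z_K|\lesssim V\bar a_j\tau_j^2 .
\end{equation}

\smallskip\noindent\textit{Step 2: Discrete approximations.}
Put $\eta=V/\sqrt N$. If $s$ is a multiple of $\tau_j$, let $\hat x^j_s$ be $x_s$
rounded down to the lattice $\eta\tau_j\mathbb Z^{2n}$. Then choose
$\hat z_s^j\in V\eta\tau_j^2\,\mathbb Z$ so that, with
$\hat B_s^j=(\hat x^j_s,\hat z^j_s)$, the error $g^j_s=(\hat B_s^j)^{-1}B_s$ has
vertical coordinate in $[0,V\eta\tau_j^2)$. Its horizontal coordinate is
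$O(\eta\tau_j)$, and $\hat B^j_0=e$. On an interval $[s,s']$ of level $j$ define
\[
\gamma^j(s+\lambda\tau_j)=\hat B^j_s\,\bigl(\lambda(\hat x^j_{s'}-\hat x_s^j),0\bigr),
\qquad0\le\lambda<1 .
\]

\smallskip\noindent\textit{Step 3: Entropy.}
We claim that the sequence $\hat B^j=(\hat B^j_s)_s$ satisfies
\begin{equation}\label{eq:entropy}
\sS(\hat B^j)\lesssim\frac t{\tau_j}\Bigl(1+\frac{\bar a_j}\eta\Bigr).
\end{equation}
First, $\sS(\hat x^m)\lesssim1+a_{m+1}/\eta$. Given $\hat x^i$, there are boundedly
many choices for $\hat x^{i-1}$ at each endpoint of an interval $K$ of level $i$. At
the midpoint of $K$, it is determined up to $O(1+|\delta_K|/\eta\tau_i)$ lattice
steps. So $\sS(\hat x^{i-1}\,|\,\hat x^i)\lesssim(t/\tau_i)(1+a_i/\eta)$. Summing
over $i>j$ gives the bound \eqref{eq:entropy} for $\hat x^j$.

Next, $(\hat B_s^j)^{-1}\hat B^j_{s'}=g^j_s\,(y_K,z_K)\,(g^j_{s'})^{-1}$. Comparing
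vertical coordinates and using $\eta\le V$, we find
\[
\bigl|\hat z^j_{s'}-\hat z^j_s-2\omega(\hat x^j_s,\hat x^j_{s'})\bigr|
\lesssim|z_K|+\eta\tau_j|y_K|+V\eta\tau_j^2 .
\]
Divide by the mesh $V\eta\tau_j^2$ and use \eqref{eq:areas}. This bounds
$\sS(\hat z^j\,|\,\hat x^j)$ by the right hand side of \eqref{eq:entropy}.

\smallskip\noindent\textit{Step 4: Distance between consecutive approximations.}
Let $K=[s,s']$ be of level $j\ge1$, with midpoint $s''$. For
$u=s''+\lambda\tau_{j-1}$ in $K''$, the element $\gamma^j(u)^{-1}\gamma^{j-1}(u)$
equals
\[
\Bigl(-\tfrac{1+\lambda}2(\hat x^j_{s'}-\hat x^j_s),0\Bigr)\;g^j_s\;(y_{K'},z_{K'})\;
(g^{j-1}_{s''})^{-1}\;\bigl(\lambda(\hat x^{j-1}_{s'}-\hat x^{j-1}_{s''}),0\bigr).
\]
Let $\epsilon_K=\eta\tau_j+|\delta_K|$. The horizontal coordinates of the five
factors are $c_iy_K+O(\epsilon_K)$, where
$(c_i)=(-\frac{1+\lambda}2,0,\frac12,0,\frac\lambda2)$. Since $\sum c_i=0$ and
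$\omega(y_K,y_K)=0$, we obtain
\[
d\bigl(\gamma^j(u),\gamma^{j-1}(u)\bigr)^2\lesssim
V\eta\tau_j^2+|z_{K'}|+|y_K|\epsilon_K+\epsilon_K^2 .
\]
The same computation applies on $K'$, without the factor $(y_{K'},z_{K'})$. By Step
1, the average $\Av_j$ of the right hand side is
$\lesssim V(\eta+\bar a_j)\tau_j^2$. So \eqref{eq:metric} and Jensen's inequality
give
\[
E_\Pi\|h_{\gamma^j}-h_{\gamma^{j-1}}\|^2\lesssim
t\,\bigl(V(\eta+\bar a_j)\tau_j^2\bigr)^H .
\]

\smallskip\noindent\textit{Step 5: Chaining.}
Apply Lemma \ref{lem:info} with $U=(\hat B^{j-1},\hat B^j)$. By Steps 3 and 4,
\[
E_\Pi\bigl[\ce_t(\gamma^{j-1})-\ce_t(\gamma^j)\bigr]\lesssim
t\,\kappa_j(V\eta)^{H/2}\Bigl(1+\frac{\bar a_j}\eta\Bigr)^{\frac{1+H}2}
\lesssim t\,\kappa_jV^HN^{-H/4}\Bigl(1+N\frac{\bar a_j^2}{V^2}\Bigr).
\]
We sum this over $j$ using \eqref{eq:bessel}. Two terms remain. At the top level,
$E_\Pi\|h_{\gamma^m}\|^2\lesssim t(Vt)^{2H}$ and $\sS(\gamma^m)\lesssim\sqrt N$, so
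$E_\Pi\ce_t(\gamma^m)\lesssim t\kappa_mV^HN^{1/4}\le t\kappa_mV^HN^{1-H/4}$. At the
bottom level, \eqref{eq:level0} gives
$E_\Pi\|h_B-h_{\gamma^0}\|^2\lesssim tV^{2H}$. Lemma \ref{lem:info} with $U=B$ and
$I=I(\Pi)$ then yields $E_\Pi[\ce_t(B)-\ce_t(\gamma^0)]\lesssim tV^{1+H}$.
\end{proof}

\begin{corollary}\label{cor:lyap}
Let $H<\frac12$. The quenched Lyapunov exponent
\[
\Lambda(p)=\lim_{t\to\infty}\frac{f_t(p)}t=\sup_{t>0}\frac{f_t(p)}t
\]
is convex and invariant under the rotations $R_\vt$, and
$|p|^2/2\le\Lambda(p)\lesssim1+|p|^2$. For $t\ge1$ the polymer strategy satisfies
$V\lesssim1+|p|$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:chain} with $N=1$ to the polymer strategy. By
\eqref{eq:gibbs},
\[
0\le f_t(p)/t\le CV^{1+H}+C|p|V+1-V^2 .
\]
This bounds both $V$ and $f_t(p)/t$. The limit exists by superadditivity. Convexity
and invariance are inherited from $f_t$.
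\end{proof}

\section{Exponents in the function-valued regime}\label{sec:exponents}

\subsection{The polymer with a drift}
In this subsection $0<H<\frac12$, and $\zeta,\chi$ are given by
\eqref{eq:exponents}. We record that
\begin{equation}\label{eq:relations}
\chi=2\zeta-1=\frac12+\frac H2(1+\zeta),\qquad \frac12<\chi<\frac12+H,\qquad
\frac34<\zeta<1 .
\end{equation}

\begin{definition}
A drift $p$ is \emph{regular} if $\Lambda$ is differentiable at $p$, if
$v=\nabla\Lambda(p)\ne0$, and if for some $K>0$
\begin{equation}\label{eq:regular}
\Lambda(p+p')\le\Lambda(p)+v\cdot p'+K|p'|^2\qquad\text{for all }p'\in\R^{2n}.
\end{equation}
\end{definition}

A finite convex function has a second order expansion at almost every point, by
Alexandrov's theorem. As $\Lambda$ grows at most quadratically, \eqref{eq:regular}
holds at those points. Moreover $\nabla\Lambda(p)\neq0$ if $\Lambda(p)>\Lambda(0)$.
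Hence \emph{almost every $p$ with $|p|^2>2\Lambda(0)$ is regular}. We can now state
our main result.

\begin{theorem}\label{thm:main}
Let $0<H<\frac12$, let $p$ be a regular drift, and let $v=\nabla\Lambda(p)$. For all
large $t$, with constants depending on $n,\alpha,p$, we have
\begin{align}
t^{2\zeta}&\lesssim\bE\Bigl\langle\sup_{s\le t}|x_s-sv|^2\Bigr\rangle_{t,p}
\lesssim t^{2\zeta}\log t,\label{eq:T1}\\
t^{1+\zeta}&\lesssim\bE\Bigl\langle\sup_{s\le t}d(\ell_v(s),B_s)^2\Bigr\rangle_{t,p}
\lesssim t^{1+\zeta}\log t,\label{eq:T2}\\
t^{2\chi}/\log t&\lesssim\Var\bigl(F_t(p)-\ce_t(\ell_v)\bigr)
\lesssim t^{2\chi}\log t,\label{eq:T3}\\
t^{\chi}/\log t&\lesssim t\Lambda(p)-\bE F_t(p)\lesssim t^{\chi}\log t.\label{eq:T4}
\end{align}
\end{theorem}

\begin{remark}
Subtracting $\ce_t(\ell_v)$ in \eqref{eq:T3} amounts to pinning the noise along the
line followed by the polymer, instead of at $e$. Otherwise the variance would be
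dominated by this Gaussian term, whose variance is of order $t^{1+2H}$. The other
three statements do not depend on the pinning.
\end{remark}

Until the end of this subsection $p$ is fixed and regular, constants may depend on
it, and $E$ refers to the polymer strategy on $[0,t]$. We set $\rho=\rho_{t,v}$ and
\[
r_t^2=E\sup_{s\le t}|x_s-sv|^2,\qquad A_t=t\Lambda(p)-f_t(p)\ge0,\qquad
\Theta_t^2=t\log t\;E(1+\rho)^{2H}.
\]
By Lemma \ref{lem:area} and Corollary \ref{cor:lyap},
\begin{equation}\label{eq:apriori}
E\rho^2\lesssim t\,r_t\lesssim t^2 .
\end{equation}
Before proving the theorem we need two lemmas. The first one says that cutting the
polymer in two changes the free energy by $O(\Theta_t)$.

\begin{lemma}\label{lem:cut}
For $t\ge2$ we have $f_t(p)\le2f_{t/2}(p)+C\Theta_t$ and
$r_t^2\lesssim t(A_t+\Theta_t)$.
\end{lemma}

\begin{proof}
Divide $[0,t]$ into $2\lceil t\rceil$ equal steps. Let $\tau$ be a grid time
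depending measurably on the path, to be chosen in Step 4.

\smallskip\noindent\textit{Step 1: Labels.}
For an integer $k\ge0$ put $M_k=t+2^k$ and $\eta_k=M_k^{-3-2/H}$. For each grid time
$s$, split the closed ball of center $\ell_v(s)$ and radius $2^k$ into
$\lesssim(2^k/\eta_k)^{2n+2}$ cells. We may require that each cell lies within
distance $\eta_k$ of one of its points, called its center.

Give a path the label $U=(k,\tau,q)$. Here $k\ge0$ is the least integer with
$\rho\le2^k$, and $q$ is the center of the cell containing $B_\tau$. Then
$\sS(U)\lesssim\log t+Ek\lesssim\log t$, by \eqref{eq:apriori}.

\smallskip\noindent\textit{Step 2: Reduction to one label.}
Let $Z(u)$ be the partition function restricted to the paths with label
$u=(k,s,q)$. Labels of $\mathbb P$-probability zero are discarded. Write
\[
\log Z(u)=\ce_t(\ell_v)+m_u+Y_u,\qquad m_u=\bE\log Z(u).
\]
By Lemma \ref{lem:gauss}(ii), applied to $h_B-h_{\ell_v}$, the variable $Y_u$ is
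$Ct^{1/2}2^{kH}$-sub-Gaussian. For every $u$ we have
$F_t(p)=\log Z(u)-\log\langle\mathbf 1_{U=u}\rangle_{t,p}$. Put $u=U$ and take the
mean. The last term gives the conditional entropy of $U$ given $W$, which is at most
$\sS(U)$. So Lemma \ref{lem:info} yields
\begin{equation}\label{eq:onelabel}
f_t(p)\le Em_U+EY_U+\sS(U)\le Em_U+C\Theta_t .
\end{equation}

\smallskip\noindent\textit{Step 3: A fixed label.}
Let $B$ have label $u=(k,s,q)$. Define $B'_{s'}=B_{s'}$ for $s'\le s$, and
$B'_{s'}=qB_s^{-1}B_{s'}$ for $s'>s$. In the second case $B_{s'}^{-1}B'_{s'}$ is the
conjugate of $B_s^{-1}q$ by $B_s^{-1}B_{s'}$. The latter has horizontal coordinate
$O(M_k)$, whence $d(B_{s'},B'_{s'})^2\lesssim\eta_kM_k$. By \eqref{eq:metric},
\[
\|h_B\|+\|h_{B'}\|\lesssim t^{1/2}M_k^H,\qquad
\|h_B-h_{B'}\|\lesssim t^{1/2}(\eta_kM_k)^{H/2}.
\]
The product of these bounds is at most $1$. By Lemma \ref{lem:gauss}(iii), replacing
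$\ce_t(B)$ by $\ce_t(B')$ in $Z(u)$ changes $m_u$ by $O(1)$.

After this replacement, drop all constraints except $|x_s-x(q)|\le1$, where $x(q)$
is the horizontal coordinate of $q$. The partition function then factorizes at time
$s$. By left invariance, the logarithm of the second factor has mean $f_{t-s}(p)$.
For any $p'$, the first factor is at most $Z_s(p+p')\exp(-p'\cdot x(q)+|p'|)$. Thus
\begin{equation}\label{eq:mu}
m_u\le f_s(p+p')+f_{t-s}(p)-p'\cdot x(q)+|p'|+C .
\end{equation}

\smallskip\noindent\textit{Step 4: Choice of $\tau$.}
With $\tau=t/2$ and $p'=0$, the bounds \eqref{eq:onelabel} and \eqref{eq:mu} give
the first claim.

Next let $\tau$ be the first grid time at which $|x_s-sv|$ reaches its maximum $Y$
over the grid. For a label $u$ put $y=x(q)-sv$, and take $p'=y/(2Kt)$ in
\eqref{eq:mu}. Using $f_s\le s\Lambda$ and \eqref{eq:regular}, we get
\[
m_u\le t\Lambda(p)+Kt|p'|^2-p'\cdot y+|p'|+C\le t\Lambda(p)-\frac{|y|^2}{8Kt}+C .
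\]
As $|y|\ge Y-1$, relation \eqref{eq:onelabel} gives $EY^2\lesssim t(A_t+\Theta_t)$.
Finally, by \eqref{eq:follmer}, the squared oscillations of $x_s-sv$ over the steps
of the grid have a sum of mean $O(t)$. Hence $r_t^2\lesssim EY^2+t$, and the second
claim follows.
\end{proof}

The second lemma says that a narrow strategy is far from optimal.

\begin{lemma}\label{lem:narrow}
For each $L\geq1$ there is $c_1>0$ such that the following holds for all $T\ge1$.
Let $\Pi$ be a strategy on $[0,T]$ with $V(\Pi)\le L$. Assume that
$E_\Pi\rho_{T,v'}^2\le c_1T^{1+\zeta}$ for some $v'$ with $|v'|\ge|v|/2$. Then
\[
\cv(\Pi)+T\,p\cdot v(\Pi)\le f_T(p)-c_1T^\chi .
\]
\end{lemma}

\begin{proof}
Let $\vt=aT^{\zeta-1}$ with $0<a\le\pi/4$. If $c_1\le c_0a|v|^2/4$, then Proposition
\ref{prop:rot} applies. By \eqref{eq:relations} it increases $\cv$ by at least
$ca^{H/2}T^\chi$. It changes $Tp\cdot v(\Pi)$ by at most $C\vt^2T=Ca^2T^\chi$. Fix
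$a$ so small that the gain is twice the loss, then choose $c_1$ small and apply
\eqref{eq:gibbs} to $\Pi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the four upper bounds.

\smallskip\noindent\textit{Step 1: Upper bounds.}
Set $\Theta_t^*=\sum_{j\ge0}2^{-j}\Theta_{2^jt}$. Since
$2^{-j}f_{2^jt}(p)\to t\Lambda(p)$, Lemma \ref{lem:cut} gives
\begin{equation}\label{eq:Ar}
A_t=\sum_{j\ge1}2^{-j}\bigl(f_{2^jt}(p)-2f_{2^{j-1}t}(p)\bigr)\lesssim\Theta_t^*,
\qquad r_t^2\lesssim t\,\Theta_t^* .
\end{equation}
By Jensen's inequality and \eqref{eq:apriori},
$\Theta_t^2\lesssim t\log t\,(1+tr_t)^H$. Therefore
\begin{equation}\label{eq:loop}
\Theta_t\lesssim t^{\frac12+\frac{3H}4}(\log t)^{1/2}(\Theta^*_t)^{H/4},\qquad t\ge2 .
\end{equation}
Suppose that $\Theta_t\le Mt^\kappa\log t$ for all $t\ge2$, where
$\chi\le\kappa\le\frac12+H$. By \eqref{eq:apriori}, this is true for
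$\kappa=\frac12+H$ and some $M$. As $\frac12+H<1$, we get
$\Theta_t^*\le CMt^\kappa\log t$, with $C$ independent of $\kappa$ and $M$. Now
$\chi=\frac12+\frac{3H}4+\frac H4\chi$. So \eqref{eq:loop} shows that the hypothesis
also holds with
\[
M'=CM^{H/4},\qquad\kappa'=\chi+\tfrac H4(\kappa-\chi).
\]
Under iteration $M$ stays bounded and $\kappa$ tends to $\chi$. Hence
$\Theta_t^*\lesssim t^\chi\log t$.

The upper bounds in \eqref{eq:T1}, \eqref{eq:T2} and \eqref{eq:T4} now follow from
\eqref{eq:Ar} and \eqref{eq:apriori}. By Lemma \ref{lem:gauss}(i), the variance in
\eqref{eq:T3} is $\lesssim tE\rho^{2H}\le\Theta_t^2/\log t\lesssim t^{2\chi}\log t$.

\smallskip\noindent\textit{Step 2: Lower bound on the wandering.}
The polymer strategy attains the maximum in \eqref{eq:gibbs}. So it cannot satisfy
the assumption of Lemma \ref{lem:narrow} with $v'=v$, and
$E\rho^2\gtrsim t^{1+\zeta}$. By \eqref{eq:apriori}, $r_t\gtrsim t^\zeta$.

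\smallskip\noindent\textit{Step 3: Lower bound on $A_t$.}
Let $\Pi$ be the polymer strategy on $[0,t]$. Since $|v(\Pi)-v|\le r_t/t$, we have
$v(\Pi)\to v$ and $r(\Pi)\le2r_t$. Put $k=\lceil(\log t)^2\rceil$ and $T=kt$. By
\eqref{eq:concat} and Step 1,
\[
r(\Pi^k)\lesssim T^\zeta k^{1/2-\zeta}(\log t)^{1/2}=o(T^\zeta),
\]
because $\zeta>\frac34$. Lemma \ref{lem:area} shows that, for large $t$, Lemma
\ref{lem:narrow} applies to $\Pi^k$ with $v'=v(\Pi)$. It gives
$kf_t(p)\le T\Lambda(p)-c_1T^\chi$. Thus
$A_t\ge c_1k^{\chi-1}t^\chi\gtrsim t^\chi/\log t$, since $\chi>\frac12$.

\smallskip\noindent\textit{Step 4: Lower bound on the variance.}
Let $\vt=t^{\zeta-1}/\log t$. Put $p_\pm=R_{\pm\vt}p$, $\ell_\pm=R_{\pm\vt}\ell_v$
and $\bar x_\pm=\langle x_t\rangle_{t,p_\pm}$. The function $F_t$ is convex, with
gradient $\bar x_\pm$ at $p_\pm$, and $p_+-p_-=2\sin\vt\,\bJ p$. Hence
\[
2\sin\vt\;\bJ p\cdot\bar x_-\le F_t(p_+)-F_t(p_-)\le2\sin\vt\;\bJ p\cdot\bar x_+ .
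\]
By rotation invariance, $\bar x_\pm$ is within $r_t$ of $tR_{\pm\vt}v$ in
$L^2(\bP)$. The invariance of $\Lambda$ gives $\bJ p\cdot v=0$, so that
$|\bJ p\cdot R_{\pm\vt}v|\lesssim\vt$. Therefore
\[
\|F_t(p_+)-F_t(p_-)\|_{L^2(\bP)}\lesssim\vt^2t+\vt r_t\lesssim t^\chi(\log t)^{-1/2}.
\]
On the other hand, \eqref{eq:sigma} gives
$\|\ce_t(\ell_+)-\ce_t(\ell_-)\|_{L^2(\bP)}\gtrsim t^\chi(\log t)^{-H/2}$, which is
of larger order. So the two variables $F_t(p_\pm)-\ce_t(\ell_\pm)$ are at distance
$\gtrsim t^\chi(\log t)^{-H/2}$ in $L^2(\bP)$. Both have the law of
$F_t(p)-\ce_t(\ell_v)$, so this distance is at most twice their standard deviation.
This proves the lower bound in \eqref{eq:T3}.
\end{proof}

\subsection{The polymer without drift}
We now take $p=0$. Near $H=\frac12$, Proposition \ref{prop:rot} can be applied at
many scales to a path which generates its own speed. Proposition \ref{prop:chain}
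shows that nothing does better.

\begin{theorem}\label{thm:nodrift}
There is $N_0$ such that, whenever $H\le\frac12$ and
$N:=\min\{\log t,(\frac12-H)^{-1}\}\ge N_0$, we have
\begin{equation}\label{eq:76}
f_t(0)\asymp t\,N^{7/6}.
\end{equation}
Here $N_0$ and the implied constants depend only on $n$. In particular:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Lambda(0)\asymp(\frac12-H)^{-7/6}$ as $H\uparrow\frac12$.
\item If $H=\frac12$, then $f_t(0)\asymp t(\log t)^{7/6}$, and $F_t(0)/f_t(0)\to1$ in
$L^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $N_0\ge4$. Then $H\in[\frac14,\frac12]$, and the constants of Section
\ref{sec:polymer} are uniform. Since $\frac12-H\le1/N$, we have
\begin{equation}\label{eq:flat}
a^{H}\asymp a^{1/2}\qquad\text{for }1\le a\le e^N .
\end{equation}

\smallskip\noindent\textit{Step 1: Upper bound.}
In Proposition \ref{prop:chain} we have $\kappa_j\le1$ and
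$\sum_j\kappa_j\lesssim N$. By \eqref{eq:flat}, $N^{1-H/4}\lesssim N^{7/8}$. For the
polymer strategy we thus obtain
\[
0\le f_t(0)/t\le CV^{3/2}+CN^{7/8}V^{1/2}+1-V^2 .
\]
Hence $V\lesssim N^{7/12}$ and $f_t(0)\lesssim tN^{7/6}$. If $H=\frac12$, Lemma
\ref{lem:gauss}(i) and Lemma \ref{lem:area} with $v=0$ also give
$\Var F_t(0)\lesssim Vt^2\lesssim t^2N^{7/12}$. So (i) and (ii) will follow from the
lower bound in \eqref{eq:76}.

\smallskip\noindent\textit{Step 2: A multiscale strategy.}
Put $\vt=N^{-1/2}$ and $\lambda=aN^{7/12}$. We shall fix a large integer $k\ge36$,
then a small $a\in(0,1)$, and finally a large $N_0$. Let
$L=\lfloor N/\log k\rfloor$. We construct strategies $\Pi_j$ on $[0,k^j]$, for
$0\le j\le L$, such that
\begin{equation}\label{eq:induction}
I(\Pi_j)\le\tfrac12\lambda^2k^j,\qquad|v(\Pi_j)|=\lambda\cos^j\vt,\qquad
r(\Pi_j)\le2\vt\lambda k^j .
\end{equation}
Note that $\cos^j\vt\ge1-N\vt^2/2=\frac12$. For $\Pi_0$ take a Brownian motion with
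a drift of size $\lambda$, independent of $W$. Its width is bounded, while
$\vt\lambda=aN^{1/12}$. So \eqref{eq:induction} holds for $j=0$ if $N_0$ is large.
We may also assume $\lambda\ge1$ and $\vt\lambda^2\ge1$.

Given $\Pi_j$ with $j<L$, let $T=k^{j+1}$ and $v=v(\Pi_j)$. By \eqref{eq:concat} and
Lemma \ref{lem:area},
\[
r(\Pi_j^k)\le6k^{-1/2}\vt\lambda T,\qquad
E_{\Pi_j^k}\rho_{T,v}^2\le Ck^{-1/2}\vt\lambda^2T^2 .
\]
As $|v|\ge\lambda/2$, condition \eqref{eq:narrow} holds for $\Pi_j^k$ once $k$ is
large, depending only on $n$. Let $\Pi_{j+1}$ be the strategy produced by
Proposition \ref{prop:rot}. Its mean velocity is $v\cos\vt$, and its width is at most
$r(\Pi_j^k)+T|v|\sin\vt\le2\vt\lambda T$. So \eqref{eq:induction} holds for $j+1$.

\smallskip\noindent\textit{Step 3: Lower bound.}
In the construction above $T$ and $\vt\lambda^2$ lie in $[1,e^N]$. Proposition
\ref{prop:rot} and \eqref{eq:flat} therefore give
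\[
k^{-j-1}\cv(\Pi_{j+1})\ge k^{-j}\cv(\Pi_j)+c\,(\vt\lambda^2)^{1/4}.
\]
Starting from $\cv(\Pi_0)=-\lambda^2/2$, we find
\[
k^{-L}\cv(\Pi_L)\ge cLN^{-1/8}\lambda^{1/2}-\tfrac12\lambda^2
\ge\bigl(c'a^{1/2}-\tfrac12a^2\bigr)N^{7/6}.
\]
We fix $a$ so that the last bracket is positive. Since $k^L\le t$, and since $f$ is
nonnegative and superadditive, we conclude that
$f_t(0)\ge\lfloor t/k^L\rfloor\,\cv(\Pi_L)\gtrsim tN^{7/6}$.
\end{proof}

\section{Disorder regimes in the It\^o setting}\label{sec:ito}

We now assume $\frac n2<\alpha<\frac{n+1}2$ and set $\theta=2n+2-4\alpha\in(0,2)$.
The noise is distribution-valued. Its spatial covariance is $G=G_{2\alpha}$, and
$G(q,q')\asymp d(q,q')^{-\theta}$ by \cite[Section 2.3]{BOTW}. In this section $B$
is the diffusion with generator $\frac12\Delta+X_p$, that is, $x$ has drift $p$.

The It\^o solution of \eqref{eq:pam} is given by its chaos expansion, as in
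\cite[Section 4.2]{BOTW}, with the transition kernel of $B$ in place of the heat
kernel. Its law does not depend on the space variable, and we write $u_t=u(t,e)$. We
recall some standard consequences of the expansion (see \cite{HHNT}). With $B'$ an
independent copy of $B$,
\begin{equation}\label{eq:second}
\bE u_t^2=\mathbb E\exp\Bigl(\beta^2\int_0^tG(B_s,B'_s)\,ds\Bigr),
\end{equation}
and the expansion converges when this is finite. The solution has mean $1$. It is
nonnegative, as an $L^2$ limit of solutions driven by mollified noises. Finally, let
$\varphi$ be bounded with compact support, and reverse time in the noise on $[0,t]$.
Then
\begin{equation}\label{eq:S}
\bE\bigl[u_t\,e^{W_\alpha(\varphi)-\frac12\Var W_\alpha(\varphi)}\bigr]
=\mathbb E\exp\Bigl(\beta\int_0^t\!\!\int_{\Heis}G(B_s,q)\varphi(s,q)\,dq\,ds\Bigr).
\end{equation}

The relevant length at time $s$ is $\varrho(s)=(s+|p|s^{3/2})^{1/2}$, as the next
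lemma shows.

\begin{lemma}\label{lem:neg}
Uniformly in $p$ and in the starting point of $B$, we have
$\mathbb E\,d(e,B_s)^{-\theta}\lesssim\varrho(s)^{-\theta}$.
\end{lemma}

\begin{proof}
The coordinates play symmetric roles, so we may assume $|p_1|\ge|p|/\sqrt{2n}$.
Condition on all coordinates of $x$ except $x^{n+1}$. After an integration by parts,
the vertical coordinate $z_s$ is a constant plus
$2\int_0^s(x^1_s-2x^1_u)\,dx^{n+1}_u$. It is thus conditionally Gaussian.

The function $\psi(u)=\sqrt{12}\,s^{-3/2}(u-\frac s2)$ has mean zero and unit norm in
$L^2[0,s]$. So the conditional standard deviation of $z_s$ is at least $4|M|$, where
$M=\int_0^sx_u^1\psi(u)\,du$. The variable $M$ is Gaussian, with mean
$p_1s^{3/2}/\sqrt{12}$ and standard deviation $cs$.

Since $\theta/2<1$, a Gaussian variable $Y$ with mean $\mu$ and standard deviation
$\sigma$ satisfies $E|Y|^{-\theta/2}\lesssim(|\mu|+\sigma)^{-\theta/2}$. We apply
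this first to $z_s$ and then to $M$, and use $d(e,B_s)\gtrsim|z_s|^{1/2}$.
\end{proof}

By left invariance, Lemma \ref{lem:neg} gives
$\mathbb EG(B_s,B_s')\lesssim\varrho(s)^{-\theta}$ for all pairs of starting points.
Recall Khasminskii's lemma: if a nonnegative additive functional of a Markov process
has mean at most $\frac12$ from every starting point, then its exponential has mean
at most $2$. As $\varrho^{-\theta}$ is integrable at $0$, we can apply it on short
time intervals. This shows that \eqref{eq:second} is finite for all $t$.

\begin{theorem}\label{thm:ito}
Let $\frac n2<\alpha<\frac{n+1}2$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\alpha<\frac n2+\frac16$, there is $c>0$ such that
$0<\beta^2\le c|p|^{2-\theta}$ implies $\sup_t\bE u_t^2\le2$. In particular $u_t$
does not tend to $0$ in probability.
\item If $\alpha\ge\frac n2+\frac16$, or if $p=0$, then $u_t\to0$ in probability for
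every $\beta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition $\alpha<\frac n2+\frac16$ means $\theta>\frac43$. In that case, for
$p\neq0$, a change of variables gives
$\int_0^\infty\varrho(s)^{-\theta}ds=C|p|^{\theta-2}$ with $C<\infty$. So (i) follows
from \eqref{eq:second} and Khasminskii's lemma.

Under the assumptions of (ii), $m_t=\int_1^t\varrho(s)^{-\theta}ds$ tends to
infinity. We let constants depend on $p$. For $1\le s\le t$ let $\varphi(s,\cdot)$ be
the uniform probability density on the ball of center $\ell_p(s)$ and radius
$\varrho(s)$, and let $\varphi=0$ otherwise. Then
$\sigma_t^2:=\Var W_\alpha(\varphi)\asymp m_t$. Put
\[
\xi=\frac{W_\alpha(\varphi)}{\sigma_t},\qquad
S_t=\frac1{\sigma_t}\int_1^t\!\!\int_{\Heis}G(B_s,q)\varphi(s,q)\,dq\,ds .
\]
Apply \eqref{eq:S} to all multiples of $\varphi$. It shows that under the probability
$u_t\,d\bP$, the variable $\xi$ has the law of $\xi'+\beta S_t$, where $\xi'$ is a
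standard Gaussian variable independent of $B$.

Let $D_s=d(\ell_p(s),B_s)/\varrho(s)$. We have $\mathbb ED_s\lesssim1$ for $s\ge1$,
by Lemma \ref{lem:area} if $p\neq0$ and by scaling if $p=0$. The lower bound on $G$
and Jensen's inequality give
\[
S_t\gtrsim m_t^{-1/2}\int_1^t\frac{\varrho(s)^{-\theta}}{(1+D_s)^{\theta}}\,ds
\ge m_t^{1/2}\Bigl(1+\frac1{m_t}\int_1^t\varrho(s)^{-\theta}D_s\,ds\Bigr)^{-\theta}.
\]
The expression in parentheses has bounded mean, so $S_t\to\infty$ in probability. For
every $L$ we have
\[
\bE[u_t\wedge1]\le\bE[u_t\mathbf 1_{\xi\le L}]+\bP(\xi>L)
=P(\xi'+\beta S_t\le L)+P(\xi'>L).
\]
Letting first $t$ and then $L$ tend to infinity proves (ii).
\end{proof}

\end{document}
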